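\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PGSp}{\mathrm{PGSp}_6}
\newcommand{\Sp}{\mathrm{Sp}_6}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lif}{\mathrm{Lif}}
\newcommand{\st}{\mathrm{st}}

\title{Characterizing the $\gamma$-factors for $G_2 \times \GL_r$ without periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

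\begin{document}
\maketitle

\section{\bf Introduction}
The aim of this paper is to give a simpler proof of a theorem of Gan and Savin \cite{GS3}. Using exceptional theta correspondences, they lift representations of $p$-adic $G_2$ to $\GL_7$, and so attach a factor
\[ \gamma(s,\pi\times\rho,\psi) \]
to each irreducible representation $\pi\otimes\rho$ of $G_2\times\GL_r$. Their theorem, restated as Theorem \ref{T:main} below, says that these factors have two properties, and that no other system of factors has both:
\begin{itemize}
\item {\em Multiplicativity}, which computes the factor when $\pi$ is not supercuspidal;
\item {\em A global functional equation}, for those cuspidal representations of $G_2$ which have a nonzero cuspidal theta lift to $\PGSp$, or a nonzero theta lift to an inner form of $\PGL_3$.
\end{itemize}
\vskip 5pt

The substance of the theorem is the uniqueness. One must globalize a supercuspidal $\pi$ in such a way that the global theta lift is nonzero and, in the case of $\PGSp$, cuspidal. In \cite{GS3} this is done with periods, separately for the two dual pairs; see also \cite[Appendix A]{GS2}. A twisted Jacquet module of the minimal representation yields a local period, a theorem of Prasad and Schulze-Pillot \cite{PSP} globalizes it, and a Fourier coefficient computation shows that the theta lift is nonzero. For $\PGSp$, one also needs the temperedness of the local lift, a theorem of J.-S.~Li on representations of low rank, and a second round of globalization with an auxiliary supercuspidal representation whose lift is supercuspidal. For the other pair, one globalizes on the inner form of $\PGL_3$ and returns to $G_2$ using Howe duality.
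\vskip 5pt

We replace all of these steps by two observations.
\begin{itemize}
\item By strong approximation, a theta function whose local data are prescribed at all places but one can be made nonzero on the dual pair. Its restriction to $G_2$ then supplies the desired representation, and the theta lift is nonzero by construction (Lemma \ref{L:glob}). One argument covers both dual pairs, and no model of the minimal representation is used.
\item If $G_2$ is compact at infinity, a fixed choice of weights at two real places makes every theta lift to $\PGSp$ cuspidal (Lemma \ref{L:cusp}).
\end{itemize}
\vskip 5pt

Both observations have antecedents. Globalizing by restriction from a larger group is the principle of Burger and Sarnak \cite{BS}, developed by Harris and Li \cite{HL}. The closest version is that of Prasad \cite[Lemma 1]{Pr}, who uses weak approximation to prescribe finitely many supercuspidal components. We apply the idea to the theta kernel, and control all places but one. The second observation adapts the classical fact that Hilbert modular forms of non-parallel weight are cuspidal, and uses exponents in the manner of Wallach \cite{Wa}.
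\vskip 5pt

We also prove that the factors do have the two properties. There we follow the route of \cite{GS3}, with details supplied, and claim no novelty. No statement of \cite{GS3} is used.

\section{\bf $\gamma$-Factors for $G_2\times\GL_r$}
Throughout, $k$ is a totally real number field with adele ring $\A$, and $F$ is a $p$-adic field. Induction is normalized, and cuspidal representations of $\GL_r$ need not be unitary. At real places we use Harish-Chandra modules, for compatible maximal compact subgroups. The L-parameter of $\sigma$ is written $\phi_\sigma$.

For two $n$-dimensional L-parameters over $F$, we write $\phi\sim\phi'$ if the corresponding representations of $\GL_n(F)$ have the same cuspidal support. By multiplicativity of Rankin--Selberg factors, this implies
\begin{equation}\label{E:sim}
\gamma(s,\phi\otimes\phi_\rho,\psi)=\gamma(s,\phi'\otimes\phi_\rho,\psi)\quad\text{for all $r$, all $\rho\in\Irr(\GL_r)$ and all $\psi$.}
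\end{equation}
Over $\R$, we take \eqref{E:sim} as the definition of $\sim$.

\subsection{\bf Recollection of theta correspondences}
Let $G=\Aut(\mathbb O)$ for an octonion $k$-algebra $\mathbb O$. The theorem refers to two dual pairs $G\times H\subset E$, in which $E$ is adjoint and isotropic over $k$:
\begin{itemize}
\item $H=\PGSp$, and $E$ is of type $E_7$;
\item $H=P\mathbb D^\times$ for a central simple algebra $\mathbb D$ of degree $3$, and $E$ is of type $E_6$. Here $\mathbb O$ is split. (Otherwise some $E(k_v)$ is $E_{6(-26)}$, which has no minimal representation, and no theta lift is defined.)
\end{itemize}
The minimal representation $\Omega=\otimes'_v\Omega_v$ of $E(\A)$ comes with an embedding $\varphi\mapsto\theta_\varphi$ into the space of automorphic forms. The global theta lift $\Theta(\Pi)$ of a cuspidal representation $\Pi$ of $G$ is the span of the functions
\begin{equation}\label{E:lift}
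h\longmapsto\int_{G(k)\backslash G(\A)}\theta_\varphi(gh)\,\overline{f(g)}\,dg\qquad(\varphi\in\Omega,\ f\in\Pi)
\end{equation}
on $H(\A)$. Locally, the maximal $\pi$-isotypic quotient of $\Omega_v$ is written $\pi\otimes\Theta(\pi)$. As an $H(k_v)$-module, $\Theta(\Pi)$ is thus a sum of quotients of $\Theta(\Pi_v)$. Over $F$, one has the following \cite{GS1}, \cite[Theorem 2.1]{GS2}.
\begin{itemize}
\item[(T1)] For $\pi\in\Irr(G_2)$, the module $\Theta(\pi)$ has finite length. It is nonzero for exactly one of $\PGSp$ and $PD^\times$, where $D$ is a cubic division algebra, and it then has a unique irreducible quotient $\theta(\pi)$. Accordingly $\Irr(G_2)=\Irr^\heartsuit\sqcup\Irr^\spadesuit$. If $\pi$ has a nonzero lift to $\PGL_3$, then $\pi\in\Irr^\heartsuit$. Both subsets have non-supercuspidal members, namely the trivial representation of $G_2$ and the lift of the trivial representation of $PD^\times$.
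\end{itemize}

\subsection{\bf Definition of the factors}
For $\pi\in\Irr^\heartsuit$, let $\Phi_\pi$ be the $7$-dimensional L-parameter which Arthur \cite{Ar} attaches to the constituents of $\theta(\pi)|_{\Sp}$. For $\pi\in\Irr^\spadesuit$, put $\Phi_\pi=\phi_{\theta(\pi)}\oplus1\oplus\phi_{\theta(\pi)}^\vee$, where $\phi_{\theta(\pi)}$ is the parameter of the Jacquet--Langlands transfer. The lift $\Lif(\pi)$ of \cite{GS3} is the representation of $\GL_7(F)$ with parameter $\Phi_\pi$.

\begin{definition}\label{D:gamma}
For $\pi\in\Irr(G_2)$, $\rho\in\Irr(\GL_r)$ and a nontrivial character $\psi$ of $F$, put
\[ \gamma(s,\pi\times\rho,\psi):=\gamma(s,\Lif(\pi)\times\rho,\psi)=\gamma(s,\Phi_\pi\otimes\phi_\rho,\psi). \]
\end{definition}

Since $\det\Phi_\pi=1$, the dependence on $\psi$ is the usual one: for $\psi_a(x)=\psi(ax)$,
\begin{equation}\label{E:psi}
\gamma(s,\pi\times\rho,\psi_a)=\omega_\rho(a)^7|a|^{7r(s-1/2)}\gamma(s,\pi\times\rho,\psi).
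\end{equation}

\subsection{\bf Real places}
Over $\R$ one uses the same definition, with $\Phi_\pi={\rm std}\circ\phi_\pi$ and ${\rm std}$ the $7$-dimensional representation of $G_2(\C)$. We need two known results.
\begin{itemize}
\item[(R1)] \cite[Ch.~3, Theorem 3.5]{GrS} Let $G(\R)$ be compact, and let $\pi$ have highest weight $a\omega_1+b\omega_2$. Then $\pi$ occurs in the minimal representation, and $\Theta(\pi)$ is a discrete series representation of $\PGSp(\R)$ with infinitesimal character $(a+2b+3,\,a+b+2,\,b+1)$. In particular, its constituents on $\Sp(\R)$ have parameter $\Phi_\pi$.
\item[(R2)] \cite[\S4]{LS}, \cite{Li} Let $G(\R)$ be split. Then the minimal representation has a nonzero vector which is spherical for $G(\R)$. Let $\pi$ be spherical. For $E_7$, the $\Sp(\R)$-module $\Theta(\pi)$ has a unique irreducible quotient, and its parameter is $\Phi_\pi$. For $E_6$, the module $\Theta(\pi)$ has finite length and is generated by a spherical vector, and each irreducible spherical subquotient $\tau$ satisfies $\phi_\tau\oplus1\oplus\phi_\tau^\vee=\Phi_\pi$.
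\end{itemize}

\subsection{\bf Cuspidal support}
Let $B$, $P$ and $Q$ be the Borel subgroup, the Heisenberg parabolic and the other maximal parabolic of $G_2$. Composing the parameter of an irreducible representation of the Levi factor with ${\rm std}$, one gets
\begin{align*}
\Phi_B(\chi)&=1\oplus\textstyle\bigoplus_{i=1}^3(\chi_i\oplus\chi_i^{-1}), &&\chi=(\chi_1,\chi_2,\chi_3),\ \ \chi_1\chi_2\chi_3=1,\\
\Phi_P(\tau)&=\phi_\tau\oplus\phi_\tau^\vee\oplus\omega_\tau\oplus\omega_\tau^{-1}\oplus1, &&\tau\in\Irr(\GL_2),\\
\Phi_Q(\tau)&=\phi_\tau\oplus\phi_\tau^\vee\oplus\Ad\,\phi_\tau, &&\tau\in\Irr(\GL_2).
\end{align*}
The theta lifts computed in \cite[\S8 and Theorems 15.1--15.3]{GS1} give the following parameters; see \cite[\S3]{GS1} and \cite[\S3]{GS2}.
\begin{itemize}
\item[(T2)] If $\tau\in\Irr(\PGL_3)$ is a quotient of $\Theta(\pi)$, then $\Phi_\pi\sim\phi_\tau\oplus1\oplus\phi_\tau^\vee$.
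\item[(T3)] If $\pi$ is not a discrete series representation, then it is a subquotient of some $\Ind_R^{G_2}\tau$, with $R\in\{B,P,Q\}$, for which $\Phi_\pi=\Phi_R(\tau)$. The non-supercuspidal discrete series are listed below. Here $\tau$ is supercuspidal, $\nu=|\det|$, and $S_n$ is the $n$-dimensional irreducible representation of $\SL_2(\C)$.
\end{itemize}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\pi&\text{condition}&\text{subquotient of}&\Phi_\pi\\ \hline
{\rm St}&&\Ind_Q\,\nu^{5/2}\st&S_7\\
\delta_P(\tau)&\omega_\tau=1&\Ind_P\,\nu^{1/2}\tau&(\phi_\tau\otimes S_2)\oplus S_3\\
\delta_Q(\tau)&\omega_\tau=1&\Ind_Q\,\nu^{1/2}\tau&(\phi_\tau\otimes S_2)\oplus\Ad\,\phi_\tau\\
\pi_{\rm gen}[\tau]&{\rm Im}\,\phi_\tau\cong\mathfrak S_3&\Ind_Q\,\nu\tau&(\phi_\tau\otimes S_3)\oplus\omega_\tau\\
\pi_{\rm gen}[1],\ \pi_{\rm deg}[1]&&\Ind_Q\,\nu^{1/2}\st&S_3\oplus S_3\oplus1\\
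\pi_{\rm gen}[\chi]&\chi\text{ of order }2&\Ind_Q\,\nu^{1/2}\st_\chi&\chi S_3\oplus S_3\oplus\chi\\
\pi_{\rm gen}[\chi]&\chi\text{ of order }3&\Ind_P\,\nu^{1/2}\st_\chi&\chi S_3\oplus\chi^{-1}S_3\oplus1
\end{array}
\]

\begin{prop}\label{P:supp}
If $\pi$ is a subquotient of $\Ind_R^{G_2}\tau$, with $R\in\{B,P,Q\}$ and $\tau$ irreducible, then $\Phi_\pi\sim\Phi_R(\tau)$.
\end{prop}

\begin{proof}
The three maps $\Phi_R$ come from restrictions of one representation of $G_2(\C)$. Hence, up to $\sim$, the parameter $\Phi_R(\tau)$ depends only on the $G_2$-conjugacy class of the cuspidal support of $\tau$, and this class is determined by $\pi$. It is therefore enough to check one pair $(R,\tau)$ for each $\pi$. By (T3), only the rows of the table remain.

The cuspidal support of a parameter is found by replacing $S_n$ with $\bigoplus_{i=0}^{n-1}|\cdot|^{(n-1)/2-i}$. After this substitution, $\Phi_\pi$ and $\Phi_R$ of the inducing representation agree term by term in each row. One uses $\phi_{\st_\chi}=\chi S_2$ and $\Ad(\chi S_2)=S_3$, the self-duality of $\phi_\tau$ in rows two to four, and $\Ad\,\phi_\tau=\phi_\tau\oplus\omega_\tau$ in row four.
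\end{proof}

\subsection{\bf Properties and characterization}
By a {\em system of $\gamma$-factors} we mean a rule which attaches a meromorphic function $\gamma(s,\pi\times\rho,\psi)$ to each isomorphism class of $p$-adic data $(F,\pi,\rho,\psi)$, with the convention \eqref{E:psi}. At real places, the factors defined above are always used.

\begin{thm}[Gan--Savin]\label{T:main}
Definition \ref{D:gamma} gives the unique system of $\gamma$-factors with the following two properties.
\vskip 5pt

\noindent{\rm (i)} If $\pi$ is a subquotient of $\Ind_R^{G_2}\tau$, with $R\in\{B,P,Q\}$ and $\tau$ irreducible, then
\[ \gamma(s,\pi\times\rho,\psi)=\gamma(s,\Phi_R(\tau)\otimes\phi_\rho,\psi), \]
the product of the Rankin--Selberg factors of $\rho$ with the summands of $\Phi_R(\tau)$. If $\rho$ is a subquotient of $\rho_1\times\rho_2$, then
\[ \gamma(s,\pi\times\rho,\psi)=\gamma(s,\pi\times\rho_1,\psi)\,\gamma(s,\pi\times\rho_2,\psi). \]

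\noindent{\rm (ii)} Let $k$ be totally real, $\psi$ a nontrivial character of $k\backslash\A$, and $G=\Aut(\mathbb O)$ for any octonion $k$-algebra $\mathbb O$. Let $\Pi$ and $\Sigma$ be cuspidal representations of $G$ and $\GL_r$, with $\Pi_v$ spherical at each real place where $G$ splits. Assume that
\begin{itemize}
\item[(a)] the theta lift of $\Pi$ to $\PGSp$ is nonzero and cuspidal, or
\item[(b)] the theta lift of $\Pi$ to $P\mathbb D^\times$ is nonzero, for some central simple algebra $\mathbb D$ of degree $3$, split or not.
\end{itemize}
Let $S$ be a finite set of places, containing the real ones, outside which $\Pi$, $\Sigma$ and $\psi$ are unramified. Then $L^S(s,\Pi\times\Sigma)$ continues meromorphically to $\C$, and
\begin{equation}\label{E:FE}
L^S(s,\Pi\times\Sigma)=\prod_{v\in S}\gamma(s,\Pi_v\times\Sigma_v,\psi_v)\cdot L^S(1-s,\Pi\times\Sigma^\vee).
\end{equation}
\end{thm}
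\vskip 5pt

\noindent{\bf Remarks:}
\vskip 5pt
\noindent (1) In \cite{GS3}, the product in \eqref{E:FE} is printed on the other side. We have placed it as the normalization $\gamma(s)=\epsilon(s)L(1-s)/L(s)$ requires. The uniqueness proof is the same either way.
\vskip 5pt
\noindent (2) The dependence on $\psi$ is left implicit in \cite{GS3}. Call a character of $F$ {\em global} if it is a local component of a nontrivial character of some $k\backslash\A$. Every $F$ has global characters, but only countably many, and (ii) says nothing about the others. So a convention such as \eqref{E:psi} is unavoidable. We prove uniqueness for all global characters without it, and use it only to pass to the rest.

\subsection{\bf Proof of the properties}
Property (i) follows from Proposition \ref{P:supp} and the multiplicativity of Rankin--Selberg factors. For (ii), it suffices to find an isobaric automorphic representation $\Psi$ of $\GL_7$ such that
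\begin{equation}\label{E:transfer}
\phi_{\Psi_v}\sim\Phi_{\Pi_v}\quad\text{for all $v$.}
\end{equation}
Indeed, (i) shows that the assertion is unchanged when $S$ is enlarged. For large $S$, it is the meromorphic continuation and functional equation of the Rankin--Selberg L-function of $\Psi\times\Sigma$.
\vskip 5pt

(a) Choose an irreducible summand of $\Theta(\Pi)$, and a cuspidal constituent $\Xi$ of its restriction to $\Sp$. By (T1), (R1) and (R2), we have $\phi_{\Xi_v}=\Phi_{\Pi_v}$ for all $v$. Let $\Psi$ be the isobaric transfer of $\Xi$ \cite[Theorem 1.5.2]{Ar}. Its local parameters need not equal those of $\Xi$ when the A-parameter is nongeneric. However, $\phi_{\Psi_v}\sim\phi_{\Xi_v}$ always holds. At finite places this is a result of M\oe glin on local A-packets \cite[\S4.1]{Moe}. At real places it holds because a weak transfer preserves the twisted doubling $\gamma$-factors at every place \cite{CFK2}, and over $\R$ these are the Artin factors \cite{CFK1}. This gives \eqref{E:transfer}.
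\vskip 5pt

(b) By (R2), $\Theta(\Pi)$ contains a nonzero automorphic form which is spherical at all real places. Let $\Xi$ be an irreducible quotient of the module it generates. Each $\Xi_v$ is a subquotient of $\Theta(\Pi_v)$, and we claim that
\[ \Phi_{\Pi_v}\sim\phi_{\Xi_v}\oplus1\oplus\phi_{\Xi_v}^\vee. \]
If $v$ is real, then $\Xi_v$ is spherical and (R2) applies. If $\mathbb D_v$ is a division algebra, then $H(k_v)$ is compact, so $\Xi_v=\theta(\Pi_v)$ and the claim holds by definition. At any other place, the finite length module $\Theta(\Pi_v)$ decomposes as a direct sum according to cuspidal supports. So $\Xi_v$ shares its cuspidal support with an irreducible quotient, and (T2) applies.

Next, there is an isobaric representation $\tau$ of $\GL_3$ with $\phi_{\tau_v}\sim\phi_{\Xi_v}$ for all $v$. If $\mathbb D$ is a division algebra, take the global Jacquet--Langlands transfer \cite{Ba}. It has the same local parameters as $\Xi$, except that a character $\chi\circ{\rm Nrd}$ goes to $\chi\circ\det$, which has the same cuspidal supports. If $\mathbb D$ is split, then $\Xi$ is a constituent of a representation induced from a cuspidal $\tau_1\otimes\dots\otimes\tau_m$ \cite{La}, and we take $\tau=\boxplus_i\tau_i$. At a real place, the $\tau_{i,v}$ are spherical because $\Xi_v$ is, and so $\tau_v=\Xi_v$. In both cases, $\Psi=\tau\boxplus1\boxplus\tau^\vee$ satisfies \eqref{E:transfer}.

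\subsection{\bf Proof of uniqueness}\label{SS:unique}
We begin with the two lemmas announced in the introduction. The first applies to either dual pair.

\begin{lemma}\label{L:glob}
Let $w$ be a place of $k$. For every place $v$, let $X_v\subset\Omega_v$ be a nonzero $G(k_v)$-submodule. Assume that
\begin{itemize}
\item $X_w=\Omega_w$;
\item $X_v$ contains the distinguished unramified vector of $\Omega_v$ for almost all $v$;
\item $X_{v_0}$ is supercuspidal for some finite place $v_0$.
\end{itemize}
Then $G$ has a cuspidal representation $\Pi$ such that $\Theta(\Pi)\neq0$ and each $\Pi_v$ is a quotient of $X_v$.
\end{lemma}

\begin{proof}
We first show that $E(k)H(\A)E(k_w)$ is dense in $E(\A)$. The simply connected cover of $H$ is $\Sp$ or $\SL_1(\mathbb D)$, with center $\mu_n$ for $n=2$ or $3$. This center maps isomorphically onto that of $E^{sc}$, since it acts by a faithful character on the minuscule representation $56=(7\otimes6)\oplus14$, respectively $27=(7\otimes3)\oplus\bar6$. The connecting homomorphism
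\[ E(k_v)\longrightarrow H^1(k_v,\mu_n)=k_v^\times/k_v^{\times n} \]
has as its kernel the image of $E^{sc}(k_v)$. On $H(k_v)$ it is the similitude factor or the reduced norm, and so is onto. Thus, if $E^+$ is the image of $E^{sc}(\A)$, a normal subgroup of $E(\A)$, then the group $E^+H(\A)$ contains every $E(k_v)$ and is dense. As $E^{sc}(k_w)$ is noncompact, strong approximation \cite[Theorem 7.12]{PR} says that $E^{sc}(k)E^{sc}(k_w)$ is dense in $E^{sc}(\A)$. Hence $E(k)E(k_w)H(\A)=E(k)H(\A)E(k_w)$ is dense.
\vskip 5pt

Now take any nonzero $\varphi$ in $X=\otimes'_vX_v$. The function $\theta_\varphi$ is nonzero, continuous and left $E(k)$-invariant. So there is $h\in H(\A)$ such that $e\mapsto\theta_\varphi(he)$ is not identically zero on $E(k_w)$. Since $X_w=\Omega_w$, we may translate $\varphi$ at $w$ to arrange that $\theta_\varphi(h)\ne0$. (If $w$ is real, the function of $e$ is analytic, so one of its derivatives is nonzero at a point of the maximal compact subgroup. We can therefore stay within the Harish-Chandra module.) Thus
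\[ {\rm res}:X\longrightarrow C^\infty(G(k)\backslash G(\A)),\qquad{\rm res}(\varphi)(g)=\theta_\varphi(gh), \]
is a nonzero map of $G(\A)$-modules.
\vskip 5pt

The functions in its image have uniform moderate growth. Their constant terms vanish, because these factor through proper Jacquet modules of $X_{v_0}$. Hence they are rapidly decreasing \cite[I.2.12]{MW} and lie in $L^2_{\rm cusp}$, which is a Hilbert sum of irreducible representations. Choose a cuspidal representation $\Pi$ which is not orthogonal to the image. Orthogonal projection gives a nonzero map $X\to\Pi$, so each $\Pi_v$ is a quotient of $X_v$. Finally, the inner product of ${\rm res}(\varphi)$ with $f\in\Pi$ is the value of \eqref{E:lift} at $h$. So $\Theta(\Pi)\ne0$.
\end{proof}

\begin{lemma}\label{L:cusp}
Let $\mathbb O$ be totally definite, and let $u_1,u_2$ be real places. If $\Pi_{u_1}$ is trivial and $\Pi_{u_2}$ has highest weight $6\omega_1+6\omega_2$, then the theta lift of $\Pi$ to $\PGSp$ is cuspidal.
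\end{lemma}

\begin{proof}
By (R1), at each real place $v$, the module $\Theta(\Pi)$ is a sum of copies of a discrete series representation $\sigma_v$. Its infinitesimal character is $(3,2,1)$ at $u_1$ and $(21,14,7)$ at $u_2$.

Let $MN\subset\PGSp$ be the stabilizer of an isotropic $j$-space, with modulus character $\delta$, and put $a(t)={\rm diag}(tI_j,I_{6-2j},t^{-1}I_j)$. The {\em exponents} of $\sigma_v$ are the finitely many eigenvalues of $a'(1)$ on $\delta^{-1/2}\otimes(\sigma_v/\mathfrak n\sigma_v)$. We use two standard facts \cite[\S\S2, 6]{HS}. Each exponent is a sum, with signs, of $j$ distinct coordinates of the infinitesimal character (Casselman--Osborne). Each exponent is nonzero, since $\sigma_v$ is square-integrable (Casselman's criterion).

Suppose that some $f\in\Theta(\Pi)$ has a nonzero constant term $f_N$. By the Iwasawa decomposition, we may assume that $f_N(m)\ne0$ for some $m\in M(\A)$. Consider the nonzero function
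\[ c_f(t)=\delta(a(t))^{-1/2}f_N(m\,a(t))\qquad\text{on }k^\times\backslash\A^\times. \]
At each real place $v$, the map $f\mapsto c_f$ factors through the $\mathfrak n$-coinvariants. So $c_f$ is killed by a polynomial in $t_v\,\partial/\partial t_v$ whose roots are exponents of $\sigma_v$. It is also invariant under an open subgroup of the finite ideles. Hence $c_f$ is a finite sum of Hecke characters multiplied by polynomials in $\log|t|$. Let $\mu$ be a character which occurs, and write $|\mu|=|\cdot|^x$. Then the one number $x$ is an exponent at every real place. At $u_1$ this gives $0<|x|\le6$, while at $u_2$ it gives $x\in7\Z$. This is a contradiction.
\end{proof}

Now let $\gamma'$ be another system satisfying (i) and (ii). By (i), it agrees with $\gamma$ whenever $\pi$ is not supercuspidal, and it remains to treat the case where both $\pi$ and $\rho$ are supercuspidal. By \eqref{E:psi}, we may assume that the additive character is global, say the component at $v_0$ of a character $\psi$ of $k\backslash\A$, with $k_{v_0}=F$. We may also assume that $[k:\mathbb Q]\geq3$, by passing to a totally real extension in which $v_0$ splits completely and composing $\psi$ with the trace. Choose a cuspidal representation $\Sigma$ of $\GL_r$ with $\Sigma_{v_0}\cong\rho$ \cite[Proposition 5.1]{Sh}.

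As usual, it suffices to find $\Pi$ as in (ii) such that $\Pi_{v_0}\cong\pi$, and such that $\gamma'=\gamma$ is already known for $\Pi_v$ at every other finite place. Comparing the two functional equations \eqref{E:FE} then gives $\gamma'=\gamma$ at $v_0$.

We obtain $\Pi$ from Lemma \ref{L:glob}, applied to the dual pair in which $\pi$ occurs. Since $\pi$ is supercuspidal, it is projective, so $\Omega_{v_0}$ has a submodule $X_{v_0}\cong\pi$. For finite $v$, let $\Omega_v^{nc}$ be the non-supercuspidal Bernstein summand of the $G(k_v)$-module $\Omega_v$. Where we use it, it is nonzero by the last sentence of (T1). It contains the unramified vector for almost all $v$, as supercuspidal representations are not spherical. We take $X_v=\Omega_v$ at all places not mentioned below.
\vskip 5pt

\noindent\underline{Case 1}: $\pi\in\Irr^\heartsuit$. Take $\mathbb O$ totally definite, and three distinct real places $u_1$, $u_2$ and $w$. Using (R1), let $X_{u_1}$ be trivial and let $X_{u_2}$ be irreducible of highest weight $6\omega_1+6\omega_2$. Let $X_v=\Omega_v^{nc}$ for all finite $v\ne v_0$. The resulting $\Pi$ has a nonzero theta lift to $\PGSp$, which is cuspidal by Lemma \ref{L:cusp}. So (ii)(a) applies. Since $\Pi_v$ is non-supercuspidal for all finite $v\neq v_0$, this settles $\Irr^\heartsuit$, over every $p$-adic field.
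\vskip 5pt

\noindent\underline{Case 2}: $\pi\in\Irr^\spadesuit$. Take $\mathbb O$ split, and two further finite places $v_1$ and $w$. Let $\mathbb D$ be ramified exactly at $v_0$ and $v_1$, with $\mathbb D_{v_0}\cong D$. Let $X_{v_1}=\Omega_{v_1}^{nc}$, and for real $v$ let $X_v$ be generated by a spherical vector. The resulting $\Pi$ is spherical at the real places and has a nonzero theta lift to $P\mathbb D^\times$. So (ii)(b) applies. The component $\Pi_{v_1}$ is non-supercuspidal. For finite $v\ne v_0,v_1$, the component $\Pi_v$ has a nonzero lift to $\PGL_3$, so it lies in $\Irr^\heartsuit$ by (T1) and is covered by Case 1.
\vskip 5pt

Theorem \ref{T:main} is proved. \qed

\section{\bf Adjoint $\gamma$-factors}
Gan and Savin also consider twisted adjoint factors $\gamma(s,\pi,\Ad\times\chi,\psi)$. The argument of \S\ref{SS:unique} never used the representation ${\rm std}$. With a Hecke character in place of $\Sigma$, it therefore proves the corresponding uniqueness statement. Namely, suppose that two systems of twisted adjoint factors agree for non-supercuspidal $\pi$ and at real places, depend on $\psi$ in the same way, and satisfy the global functional equation for the representations $\Pi$ of Theorem \ref{T:main}(ii). Then they coincide.

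\end{document}
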